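\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\spg}{{\rm Sub}^p_G}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\du}{{\rm d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\let\ol=\overline
\let\wh=\widehat

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A short proof for distal actions on one-parameter subgroups]{A short proof of the
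characterisation of distal actions on the space of one-parameter subgroups of a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected Lie group and let Sub$^p_G$ be the Chabauty closure of the set of its closed
one-parameter subgroups. Chatterjee and Shah determined the automorphisms that act distally on Sub$^p_G$
when $G$ has no central torus. We give a short, self-contained proof of their theorem. It rests on the almost
periodicity of a single tuple of one-parameter subgroups, whose Lie algebras form a projective frame.
The same proof applies to every connected Lie group and every group of automorphisms, so it also gives
the later extension due to Chatterjee, Lekharu and Shah.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group $\Hc$ acting by homeomorphisms on a Hausdorff space $Y$ acts {\it distally} if, whenever $x\ne y$,
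the set $\{(T(x),T(y))\mid T\in\Hc\}$ has no point of the diagonal of $Y\times Y$ in its closure. A single
homeomorphism acts distally if the group it generates does. The basic theory of such actions on compact
spaces is due to Ellis \cite{E} and Furstenberg \cite{Fu}, and Abels \cite{Ab1, Ab2} studied them for linear
groups and for automorphisms of Lie groups.

Throughout, $G$ is a non-trivial connected Lie group. Its closed subgroups form a compact metrisable space
$\Sub_G$ in the Chabauty topology, on which the automorphism group $\Aut(G)$ acts by homeomorphisms.
Shah and Yadav \cite{SY3} began the study of distality for this action and for its restriction to the space
$\Sub^a_G$ of closed abelian subgroups. Chatterjee and Shah \cite{CS} then passed to a much smaller compact
invariant set, the closure $\spg$ of the set of closed one-parameter subgroups. Their main theorem is the
following, in which $\D$ stands for the group of non-zero scalar matrices.

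\begin{thm}[{\cite[Theorem 1.1]{CS}}]\label{main}
Assume that the center of $G$ contains no torus of positive dimension, and let $T\in\Aut(G)$.
\begin{enumerate}
\item An abelian $G$ is isomorphic to some $\R^d$. In this case the action of $T$ on $\spg$ is distal precisely
when $T\in\K\D$ for some compact subgroup $\K$ of $\GL(d,\R)$.
\item For non-abelian $G$, the action of $T$ on $\spg$ is distal precisely when some compact subgroup of
$\Aut(G)$ contains $T$.
\end{enumerate}
\end{thm}

The proof in \cite{CS} deduces (1) from a theorem on distal actions on spheres \cite{SY1}. For (2) it treats
nilpotent groups first, then shows by means of contraction groups that $T$ is distal on $G$, and then excludes
unipotent automorphisms using the Levi and Iwasawa decompositions. It concludes with Dani's theorem on the
almost algebraicity of $\Aut(G)$ \cite{D} and Abels' description of distal linear groups \cite{Ab1}.
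Chatterjee, Lekharu and Shah \cite{CLS} later removed the hypothesis on the center. Their argument is an
induction for tori, combined with the theorems of \cite{CS}.

We give a direct proof that needs none of these ingredients. It makes no use of the hypothesis on the center,
nor of the fact that the acting group is cyclic, so we prove the theorem in the following form.

\begin{thm}\label{general}
Let $\Hc$ be any subgroup of $\Aut(G)$.
\begin{enumerate}
\item If $G=\R^d$, then $\Hc$ acts distally on $\spg$ if and only if $\Hc\subset\K\D$ for some compact subgroup
$\K$ of $\GL(d,\R)$.
\item If $G$ is not a vector group, then $\Hc$ acts distally on $\spg$ if and only if its closure $\ol\Hc$ in
$\Aut(G)$ is compact.
\end{enumerate}
\end{thm}

This statement is contained in \cite[Theorem 1.5]{CS} and \cite[Theorem 3.5]{CLS} taken together. Our
contribution is the proof, which runs as follows. Let $d=\dim G$. We choose $d+1$ closed one-parameter
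subgroups whose Lie algebras are lines in general position. An automorphism that almost fixes these subgroups
almost fixes the lines, so its differential is close to a scalar in the projective linear group. Distality implies
that finitely many translates of the set of such automorphisms cover $\Hc$. Hence $\Hc$ is bounded modulo
scalars. Finally, a Lie bracket or a lattice of periods prevents scaling, unless $G$ is a vector group.

The other theorems of \cite{CS} follow quickly, with no condition on the central torus. The next corollary
contains Theorems 1.2 and 1.3 of \cite{CS}, the former in the stronger form \cite[Corollary 3.3]{CLS}.

\begin{cor}\label{unip}
Suppose that $T\in\Aut(G)$ acts distally on $\spg$. If $G$ is not a vector group, then $T$ acts distally on $G$.
For any $G$, if the differential of $T$ is unipotent, then $T=\Id$.
\end{cor}

Write $\Sub^c_G$ for the set of discrete cyclic subgroups of $G$. Together with Theorem \ref{general}, the
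following recovers Theorems 1.4 and 1.5 of \cite{CS} and Theorems 3.4 and 3.5 of \cite{CLS}.

\begin{cor}\label{equiv}
Let $\Hc$ be a subgroup of $\Aut(G)$.
\begin{enumerate}
\item Let $Y$ be any one of $\ol{\Sub^c_G}$, $\Sub^a_G$ and $\Sub_G$. Then $\Hc$ acts distally on $Y$ if and
only if $\ol\Hc$ is compact.
\item $\Hc$ acts distally on $\spg$ if and only if each element of $\ol\Hc$ does.
\end{enumerate}
\end{cor}

The individual tools are not new. Lemma \ref{ellis} is due to Ellis \cite{E}, and its proof is the idempotent
argument of Numakura \cite{N} and Ellis. That a projective frame determines a projective transformation is
classical. Tori are approximated by circles in \cite[Lemma 2.3]{CS}, and the bracket is used to exclude scalars
in the nilpotent case of \cite[Theorem 1.1]{CS}. The normalisation by the determinant appears in \cite{SY1}.
The closest precedent we know for our use of recurrence is the proof of \cite[Theorem 3.1]{CLS}, where distality
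and the semicontinuity of dimension force a subtorus of codimension one to be periodic.

Our notation is as follows. The Lie algebra of $G$ is $\gf$, and $d=\dim\gf$. We fix a Euclidean norm on $\gf$
and use the operator norm for linear maps. A closed subgroup $A$ has Lie algebra
$\{Z\in\gf\mid\exp(\R Z)\subset A\}$, which equals $\R X$ when $A=\exp(\R X)$. A connected abelian Lie group
is the product of a vector group and a torus. The group $\Aut(G)$ carries the compact-open topology, and
$T\mapsto\du T$ is an isomorphism of topological groups from $\Aut(G)$ onto a closed subgroup of $\GL(\gf)$
(see \cite{Ch, Hoc}). For $T\in\Aut(G)$ we put
$$
r(T)=|\det\du T|^{1/d},\qquad \wh T=r(T)^{-1}\,\du T .
$$
Both $r$ and $T\mapsto\wh T$ are homomorphisms, and $|\det\wh T|=1$.

Section 2 collects the facts about $\Sub_G$ that we need. Section 3 contains Ellis' lemma and the construction
of the frame. The theorems and corollaries are proved in Section 4.

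\section{Basic properties of \texorpdfstring{$\Sub_G$}{Sub G} and of one-parameter subgroups}

We use the Chabauty topology through its standard sequential description \cite[Proposition E.1.2]{BP}.
One has $A_n\to A$ in $\Sub_G$ exactly when both of the following hold:
\begin{enumerate}
\item[(I)] if $g_n\in A_n$ and $g_n\to g$ along a subsequence, then $g\in A$;
\item[(II)] each element of $A$ is the limit of a sequence $g_n\in A_n$.
\end{enumerate}
The first lemma is well known and gives the easy half of the theorems.

\begin{lem}\label{compact}
A compact subgroup $\K$ of $\Aut(G)$ acts distally on $\Sub_G$.
\end{lem}

\begin{proof}
Let $T_n\in\K$, and suppose that $T_n(A)$ and $T_n(B)$ have the same limit. We may assume that $T_n\to T$.
Then $T_n\to T$ and $T_n^{-1}\to T^{-1}$ uniformly on compact sets, so $T_n(A)\to T(A)$ and $T_n(B)\to T(B)$
by (I) and (II). Hence $T(A)=T(B)$, and $A=B$.
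\end{proof}

The second lemma says that there are enough closed one-parameter subgroups.

\begin{lem}\label{dense}
The set $\cP=\{X\in\gf\setminus\{0\}\mid \exp(\R X)\text{ is closed}\}$ is dense in $\gf$.
\end{lem}

\begin{proof}
Let $X\ne0$ lie outside $\cP$. The closure $A$ of $\exp(\R X)$ is the product of a vector group $V$ and a torus.
If $V\ne0$, then the $V$-component of $t\mapsto\exp tX$ is a non-zero linear map. This makes $t\mapsto\exp tX$
proper and its image closed, contrary to assumption. So $A$ is a torus, and the kernel $\Lambda$ of $\exp$ on its
Lie algebra $\af$ is a lattice in $\af$. The non-zero vectors of $\Q\Lambda$ generate circles, so they belong to
$\cP$. They are dense in $\af$, which contains $X$.
\end{proof}

\section{Almost periodicity and the action of automorphisms on a frame}

The only dynamical input is that every point of a compact distal system is almost periodic
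\cite[Theorem 1]{E}. We include the usual proof.

\begin{lem}[Ellis]\label{ellis}
Let a group $\Hc$ act distally on a compact Hausdorff space $Y$, and let $U$ be an open neighbourhood of a point
$y\in Y$. Then there is a finite set $F\subset\Hc$ such that for every $T\in\Hc$ some $S\in F$ satisfies
$ST(y)\in U$.
\end{lem}

\begin{proof}
Let $E$ be the closure of the image of $\Hc$ in the compact space $Y^Y$. Composition on the right by any map,
and on the left by an element of $\Hc$, is continuous on $Y^Y$. Hence $E$ is a semigroup. By distality, every
element of $E$ is injective.

Let $p\in E$. By Zorn's lemma, the compact semigroup $Ep$ contains a minimal non-empty compact subsemigroup $M$.
Take $u\in M$. Minimality gives $Mu=M$. So the compact subsemigroup $\{v\in M\mid vu=u\}$ is non-empty, and
therefore equals $M$. Thus $u^2=u$, and $u=\Id$ since $u$ is injective. We have shown that $qp=\Id$ for some
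$q\in E$. Approximating $q$ at the point $p(y)$, we find $S\in\Hc$ with $Sp(y)\in U$.

The open sets $\{p\in E\mid Sp(y)\in U\}$, $S\in\Hc$, therefore cover $E$. A finite subcover gives $F$.
\end{proof}

We shall apply the lemma to the diagonal action on $(\spg)^{d+1}$, at the point given by the next proposition.

\begin{prop}\label{frame}
There are a point $a=(A_0,\dots,A_d)$ of $(\spg)^{d+1}$ and an open neighbourhood $U$ of $a$ such that
$\|\wh T\|\le2$ for every $T\in\Aut(G)$ with $T(a)\in U$.
\end{prop}

\begin{proof}
By Lemma \ref{dense}, $\cP$ contains a basis $X_1,\dots,X_d$ of $\gf$, and also a vector $X_0$ none of whose
coordinates in this basis is zero. After rescaling the basis vectors we have
$$
X_0=X_1+\dots+X_d .
$$
Put $A_i=\exp(\R X_i)$. Since $\spg$ is metrisable, it suffices to show that $\|\wh{T_n}\|\to1$ for any
sequence $T_n\in\Aut(G)$ with $T_n(A_i)\to A_i$ for $0\le i\le d$.

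\smallskip
\noindent{\bf Step 1: the lines converge.} Fix $i$, and let $Z_n$ be a unit vector on the line $\R\,\du T_n(X_i)$.
Then $\exp tZ_n\in T_n(A_i)$ for all $t\in\R$. If $Z$ is a limit point of $(Z_n)$, then (I) gives
$\exp tZ\in A_i$ for all $t$, so $Z\in\R X_i$. Hence the lines $\R\,\du T_n(X_i)$ converge to $\R X_i$, and we can
write
$$
\du T_n(X_i)=c_{n,i}\,Y_{n,i},\qquad\text{where } c_{n,i}\in\R\setminus\{0\}\text{ and } Y_{n,i}\to X_i .
$$

\noindent{\bf Step 2: the scalars agree asymptotically.} Define $B_n\in\GL(\gf)$ by $B_n(X_i)=Y_{n,i}$ for
$1\le i\le d$, so that $B_n\to\Id$. Put $L_n=c_{n,0}^{-1}\,\du T_n$. The map $B_n^{-1}L_n$ is diagonal in the basis
$X_1,\dots,X_d$, so its diagonal entries are the coordinates of
$$
B_n^{-1}L_n(X_0)=B_n^{-1}(Y_{n,0}).
$$
This vector tends to $X_0$, all of whose coordinates equal $1$. Thus $B_n^{-1}L_n\to\Id$, and so $L_n\to\Id$.
Finally, $\|\wh{T_n}\|=|\det L_n|^{-1/d}\,\|L_n\|\to1$.
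\end{proof}

\section{Proofs of the theorems and corollaries}

\begin{proof}[Proof of Theorem {\rm\ref{general}}]
The two ``if'' statements follow from Lemma \ref{compact}, since for $G=\R^d$ the scalars fix every one-parameter
subgroup and hence act trivially on $\spg$. Conversely, suppose that $\Hc$ acts distally on $\spg$.

\smallskip
\noindent{\bf Step 1: $\Hc$ is bounded modulo scalars.} The diagonal action of $\Hc$ on $(\spg)^{d+1}$ is distal,
because distinct tuples differ in some coordinate. Take $a$ and $U$ from Proposition \ref{frame}, and let $F$ be the
finite set that Lemma \ref{ellis} provides for them. Given $T\in\Hc$, choose $S\in F$ with $ST(a)\in U$. Then
$$
\|\wh T\|\le\|\wh S^{-1}\|\,\|\wh{ST}\|\le 2\max_{S'\in F}\|\wh{S'}^{-1}\| .
$$
So $\{\wh T\mid T\in\Hc\}$ is a bounded group of linear maps of determinant $\pm1$, and its closure $\K$ is a
compact subgroup of $\GL(\gf)$. As $\du T=r(T)\wh T$, this proves (1).

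\smallskip
\noindent{\bf Step 2: only vector groups allow scaling.} Suppose that $r(T)\ne1$ for some $T\in\Hc$. Replacing $T$
by $T^{-1}$ if necessary, we may assume that $r=r(T)<1$. All powers of $\wh T$ lie in $\K$, and
$\du T^n=r^n\wh T^n$ preserves the bracket. So for $X,Y\in\gf$ we have
$$
[X,Y]=r^n\,\wh T^{-n}\big[\wh T^nX,\wh T^nY\big]\longrightarrow0\qquad(n\to\infty).
$$
Thus $\gf$ is abelian, and $G\cong\gf/\Lambda$ for the discrete, $\du T$-invariant subgroup $\Lambda=\ker\exp$.
For $X\in\Lambda$, the vectors $\du T^n(X)\in\Lambda$ tend to $0$. They are therefore eventually $0$, and $X=0$.
Hence $G$ is a vector group.

Consequently, if $G$ is not a vector group, then $\du T=\wh T\in\K$ for all $T\in\Hc$. Since $\Aut(G)$ is closed in
$\GL(\gf)$, the group $\ol\Hc$ is compact. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
An abelian $G$ that contains no torus of positive dimension is a vector group, and a non-abelian $G$ is not.
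Apply Theorem \ref{general} to $\Hc=\{T^n\mid n\in\Z\}$.
\end{proof}

This completes the proof of the main theorem. We turn to the corollaries.

\begin{proof}[Proof of Corollary {\rm\ref{unip}}]
If $G$ is not a vector group, then $T$ lies in a compact subgroup of $\Aut(G)$. The double orbits of such a subgroup
in $G\times G$ are compact, so it acts distally on $G$. If $\du T$ is unipotent, then $\du T=\wh T$, and this map has
bounded powers by Step 1 of the proof of Theorem \ref{general}. A unipotent map with bounded powers is the identity.
\end{proof}

For part (2) of Corollary \ref{equiv}, and nowhere else, we follow \cite{CS} in using a theorem of Fresnel and
van der Put \cite[Theorem 1.1]{FP}: {\it a closed subgroup of $\GL(d,\C)$ is compact if each of its elements is
diagonalisable with all eigenvalues of absolute value $1$.}

\begin{proof}[Proof of Corollary {\rm\ref{equiv}}]
(1) Lemma \ref{compact} gives one implication. Suppose that $\Hc$ acts distally on $Y$. Lines and circles are limits
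of their discrete cyclic subgroups, and $\Sub^a_G$ is closed by (II). Hence $\spg\subset\ol{\Sub^c_G}\subset Y$.
By Theorem \ref{general} we may assume that $G=\R^d$, and the maps $\wh T$, $T\in\Hc$, lie in a compact group $\K$.
If some $T\in\Hc$ had $r(T)>1$, then for $v\ne0$ the subgroups $T^n(\Z v)$ would converge to the fixed point
$\{0\}\in Y$, contradicting distality. So $r=1$ on $\Hc$, and $\Hc\subset\K$.

(2) The conditions in Theorem \ref{general} pass from $\Hc$ to $\ol\Hc$, since $\K\D$ is closed in $\GL(d,\R)$.
This gives one implication. For the other we may assume that $\Hc$ is closed and that each of its elements acts
distally on $\spg$. By Theorem \ref{general}, each $\wh T$ with $T\in\Hc$ generates a relatively compact group.
So the closed subgroup $\Hc_1=\Hc\cap\ker r$ is compact by \cite{FP}. If $G$ is not a vector group, then
$\Hc=\Hc_1$ and we are done.

Let $G=\R^d$. For a subgroup $\Lc$ with $\Hc_1\subset\Lc\subset\Hc$, let $W(\Lc)$ be the space of symmetric bilinear
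forms fixed by $\wh S$ for all $S\in\Lc$. Among those $\Lc$ for which $W(\Lc)$ contains an inner product ($\Hc_1$ is
one), choose one with $\dim W(\Lc)$ least. Let $T\in\Hc$. As $\Hc/\Hc_1$ is abelian, $\Lc$ is normal in $\Hc$, so
$\wh T$ preserves $W(\Lc)$. Averaging over the compact group topologically generated by $\wh T$ produces an inner
product in $W(\langle\Lc,T\rangle)\subset W(\Lc)$. By minimality these two spaces coincide. So $W(\Hc)=W(\Lc)$
contains an inner product, and $\Hc\subset\K\D$, where $\K$ is its orthogonal group. Theorem \ref{general}\,(1)
finishes the proof.
\end{proof}

We end with two examples that explain the form of Proposition \ref{frame}.

\begin{example}
In $G=\R^2/\Z^2$, the circles with direction $(n,1)$ converge to the whole of $G$, while their Lie algebras converge
to the line $\R(1,0)$. So the action on $\spg$ cannot simply be identified with the action on the projective space
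of $\gf$. The proposition avoids this difficulty because the limits $A_i$ are prescribed and one-dimensional.
Ellis' lemma supplies enough returns to them.
\end{example}

\begin{example}
In $G=\R^d$ with $d\ge2$, any $d$ lines are fixed by an unbounded group of matrices of determinant $1$. One can take
diagonal matrices if the lines span $\R^d$, and transvections otherwise. So the number $d+1$ of one-parameter
subgroups in the proposition cannot be lowered in general.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ab1} H.\ Abels, `Distal affine transformation groups', {\em J.\ Reine Angew.\ Math.} {\bf 299/300} (1978),
294--300.

\bibitem{Ab2} H.\ Abels, `Distal automorphism groups of Lie groups', {\em J.\ Reine Angew.\ Math.} {\bf 329} (1981),
82--87.

\bibitem{BP} R.\ Benedetti and C.\ Petronio, {\em Lectures on Hyperbolic Geometry}, Universitext, Springer, Berlin, 1992.

\bibitem{CLS} D.\ Chatterjee, H.\ Lekharu and R.\ Shah, `Dynamics of actions of automorphisms on the space of
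one-parameter subgroups of a torus and applications', arXiv:2511.04111.

\bibitem{CS} D.\ Chatterjee and R.\ Shah, `Characterisation of distal actions of automorphisms on the space of
one-parameter subgroups of Lie groups', arXiv:2406.01237.

\bibitem{Ch} C.\ Chevalley, {\em Theory of Lie Groups}, Princeton University Press, 1946.

\bibitem{D} S.\ G.\ Dani, `On automorphism groups of connected Lie groups', {\em Manuscripta Math.} {\bf 74} (1992),
445--452.

\bibitem{E} R.\ Ellis, `Distal transformation groups', {\em Pacific J.\ Math.} {\bf 8} (1958), 401--405.

\bibitem{FP} J.\ Fresnel and M.\ van der Put, `Compact subgroups of $\GL_n(\C)$', {\em Rend.\ Semin.\ Mat.\ Univ.\ Padova}
{\bf 116} (2006), 187--192.

\bibitem{Fu} H.\ Furstenberg, `The structure of distal flows', {\em Amer.\ J.\ Math.} {\bf 85} (1963), 477--515.

\bibitem{Hoc} G.\ Hochschild, `The automorphism group of a Lie group', {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 72} (1952),
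209--216.

\bibitem{N} K.\ Numakura, `On bicompact semigroups', {\em Math.\ J.\ Okayama Univ.} {\bf 1} (1952), 99--108.

\bibitem{SY1} R.\ Shah and A.\ K.\ Yadav, `Dynamics of certain distal actions on spheres', {\em Real Anal.\ Exchange}
{\bf 44} (2019), 77--88; errata, {\bf 47} (2022), 467--468.

\bibitem{SY3} R.\ Shah and A.\ K.\ Yadav, `Distal actions of automorphisms of Lie groups $G$ on $\Sub_G$',
{\em Math.\ Proc.\ Camb.\ Phil.\ Soc.} {\bf 173} (2022), 457--478.

\end{thebibliography}
\end{document}
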